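\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ocG}{\overline{\cG}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the NP-Hardness of\\
Matroid Pathwidth and Code Trellis-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kashyap's theorem that, over every fixed field, it
is NP-hard to compute the pathwidth of the matroid represented by a given
matrix. Over a finite field, this is the NP-hardness of computing the
trellis-width of a linear code. We keep Kashyap's reduction from graph
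pathwidth and replace the main part of its analysis. The original argument
rearranges an optimal ordering of the matroid into a special form before
extracting a path-decomposition of the graph. We show that every ordering
yields a path-decomposition as it stands: at each cut, take the vertices
whose unit vectors are spanned by both sides.
\end{abstract}

\noindent\textbf{Key words.} Matroid pathwidth, graph pathwidth, linear codes,
trellis-width, NP-hardness.

\smallskip
\noindent\textbf{AMS subject classifications.} 05B35, 94B05, 68Q17

\section{Introduction}\label{intro_section}

The pathwidth of a matroid measures how weakly the initial segments of an
ordering of its elements can be connected to their complements. The same
quantity arises in coding theory. If the matroid is represented by a generator
matrix of a linear code, then its pathwidth is the least trellis
state-complexity attainable by permuting the coordinates of the code
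\cite{vardy}. Kashyap \cite{kashyap} named this the \emph{trellis-width} of the
code.

Horn and Kschischang \cite{horn} and Jain, M\u{a}ndoiu and Vazirani \cite{jain}
studied the difficulty of finding a best permutation. The latter authors
proved NP-hardness when the field is allowed to vary with the input, and left
open the case of a fixed field. Kashyap settled that case: computing the
pathwidth of a represented matroid is NP-hard over every fixed field, finite or
infinite \cite[Theorem~3.2]{kashyap}; see also \cite{kashyap_conf}. Our purpose
is to give a simpler proof of this theorem. For a fixed finite field and a
fixed bound on the width, efficient algorithms have since been found by Jeong,
Kim and Oum \cite{JKO} and by Choi, Korhonen and Oum \cite{CKO}; both papers
refer to \cite{kashyap} for the hardness of the general problem.

Kashyap starts from a graph $\cG$, adds a vertex adjacent to all the others,
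and doubles every edge. He proves that the cycle matroid of the resulting graph
$\ocG$ has pathwidth $\pw(\cG)+1$. Most of the work lies in converting an
ordering of the edges of $\ocG$ into a path-decomposition. His bags consist of
the vertices incident with edges on both sides of a cut in the ordering. To
bound the size of such a bag by the matroid connectivity of the cut, he needs
both sides to be connected graphs. He arranges this by means of a re-ordering
algorithm, and a case analysis shows that the algorithm never increases the
width \cite[Lemma~3.6--Lemma~3.9]{kashyap}. A separate argument
\cite[Lemma~3.5]{kashyap} then passes from $\ocG$ back to $\cG$.

We know of no earlier simplification of this proof. Another route to the binary
case is offered by Bonnet's recent inapproximability theorem for the linear
rank-width of bipartite graphs \cite{bonnet}, together with Oum's
correspondence between such graphs and binary matroids \cite{oum}. That route
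gives more than NP-hardness, but it rests on the much deeper constant-factor
hardness of uniform sparsest cut.

The new ingredient here is a different choice of bags. In the usual matrix
representation of Kashyap's matroid, each vertex of $\cG$ has its own unit
vector. We put a vertex in the bag at a cut when this vector lies in the span
of each side. The bound on the size of a bag is then just the linear
independence of the unit vectors, and the axioms of a path-decomposition can be
checked directly, for an arbitrary ordering. No re-ordering, connectedness
argument or comparison of $\pw(\ocG)$ with $\pw(\cG)$ is needed:
Lemma~\ref{lower_lemma} below replaces all of the steps described above. The
reduction itself, and the easier inequality (Lemma~\ref{upper_lemma}), are due
to Kashyap. Apart from elementary linear algebra, we rely only on the
NP-hardness of graph pathwidth, which is his starting point as well.

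Section~\ref{prelim_section} fixes notation and expresses pathwidth in terms of
subspaces. Section~\ref{NP_section} contains the reduction and the complete
proof.

\section{Preliminaries}\label{prelim_section}

Throughout, $\F$ is a field and $[n]=\{1,\ldots,n\}$. For a finite set $V$, the
unit vectors of $\F^V$ are denoted by $b_v$, $v\in V$. The \emph{support} of a
vector in $\F^V$ is the set of coordinates at which it is nonzero.

\subsection{Codes and Vector Matroids}

The \emph{vector matroid} $M[A]$ of a matrix $A$ over $\F$ has one element for
each column of $A$; equal columns give distinct elements. The rank $r(X)$ of a
set $X$ of columns is the dimension of its span. When $\F$ is finite, the row
space of $A$ is a \emph{linear code} $\cC$, and $A$ is a \emph{generator
matrix} of $\cC$. Matrices with the same row space have the same linear
dependencies among their columns, so $M[A]$ is determined by $\cC$.

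\subsection{Pathwidth and Trellis-width}

The \emph{connectivity} of a set $X$ of columns, with complement $X^c$, is
$\lambda(X)=r(X)+r(X^c)-r(X\cup X^c)$. The \emph{width} of an ordering
$(a_1,\ldots,a_n)$ of the columns of $A$ is the largest connectivity of an
initial segment. The \emph{pathwidth} $\pw(M[A])$ is the least width of an
ordering. For finite $\F$, this number is also the \emph{trellis-width} of the
code generated by $A$.

Given an ordering and an index $i\in[n]$, we write
\[
L_i=\spn(a_1,\ldots,a_i),\qquad R_i=\spn(a_{i+1},\ldots,a_n),
\]
with $R_n=\{0\}$. Since
$\dim L_i+\dim R_i-\dim(L_i+R_i)=\dim(L_i\cap R_i)$, the width of the ordering
equals
\begin{equation}\label{width_eq}
\max_{i\in[n]}\ \dim(L_i\cap R_i).
\end{equation}
This form of the definition is standard; it is the one used in \cite{JKO}, for
example.

\section{NP-Hardness of Pathwidth and Trellis-Width}\label{NP_section}

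Let $\cG=(V,E)$ be a finite simple graph with $V\neq\emptyset$. Following
Robertson and Seymour \cite{RS}, a \emph{path-decomposition} of $\cG$ is a
sequence $(V_1,\ldots,V_t)$ of possibly empty subsets of $V$, called
\emph{bags}, such that
\begin{itemize}
\item[(i)] every vertex lies in some bag;
\item[(ii)] the two ends of every edge lie together in some bag; and
\item[(iii)] $V_i\cap V_k\subseteq V_j$ whenever $i<j<k$.
\end{itemize}
The \emph{pathwidth} $\pw(\cG)$ is the minimum of $\max_j|V_j|-1$ over all such
sequences. Given $\cG$ and an integer $k\geq0$, it is NP-hard to decide whether
$\pw(\cG)\leq k$ \cite{arnborg}, \cite{bod93}.

Orient the edges of $\cG$ arbitrarily. Let $A_\cG$ be the matrix over $\F$,
with rows indexed by $V$, whose columns are
\begin{itemize}
\item two copies of $b_v$ for each vertex $v$, and
\item two copies of $b_u-b_v$ for each edge, oriented from $u$ to $v$.
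\end{itemize}
This is Kashyap's construction in matrix form. Indeed, appending a row equal to
minus the sum of all the rows does not change the matroid, and it produces an
oriented incidence matrix of the graph $\ocG$ of Section~\ref{intro_section}.
Hence $M[A_\cG]$ is the cycle matroid of $\ocG$, although the proof of the
following proposition makes no use of this.

\begin{proposition}[{\cite[Proposition~3.1]{kashyap}}]\label{pw_prop}
Over every field, $\pw(M[A_\cG])=\pw(\cG)+1$.
\end{proposition}

We first deduce the hardness results. The matrix $A_\cG$ has $|V|$ rows and
$2(|V|+|E|)$ columns, and its entries are $0$, $1$ and $-1$. It can therefore
be written down in polynomial time, whatever the field. By the proposition,
$\pw(\cG)\leq k$ if and only if $\pw(M[A_\cG])\leq k+1$. Thus
$(\cG,k)\mapsto(A_\cG,k+1)$ is a polynomial-time reduction, and we obtain the
main theorem.

\begin{theorem}[{\cite[Theorem~3.2]{kashyap}}]\label{main_thm}
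For every fixed field $\F$, it is NP-hard to decide, given a matrix $A$ over
$\F$ and a positive integer $w$, whether $\pw(M[A])\leq w$. In particular,
computing $\pw(M[A])$ is NP-hard. Both statements hold even when $A$ has
entries in $\{0,1,-1\}$ and $M[A]$ is graphic.
\end{theorem}

Over a finite field we may read $A$ as a generator matrix. The decision problem
then also belongs to NP, because the width of a given ordering can be computed
by Gaussian elimination.

\begin{corollary}[{\cite[Corollary~3.3 and Section~4]{kashyap}}]\label{tw_cor}
Over every fixed finite field, it is NP-hard to compute the trellis-width of a
linear code from a generator matrix. Deciding whether the trellis-width is at
most a given integer is NP-complete.
\end{corollary}

It remains to prove the two inequalities in Proposition~\ref{pw_prop}. For the
first, we restate the argument of \cite[Lemma~3.4]{kashyap} in terms of
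supports.

\begin{lemma}\label{upper_lemma}
$\pw(M[A_\cG])\leq\pw(\cG)+1$.
\end{lemma}

\begin{proof}
Take a path-decomposition $(V_1,\ldots,V_t)$ of $\cG$ whose bags have size at
most $\pw(\cG)+1$. By (i) and (ii), we can label each column of $A_\cG$ with an
index $j$ such that $V_j$ contains its support. List the columns as
$(a_1,\ldots,a_n)$ in nondecreasing order of their labels.

Let $i\in[n]$, and let $j$ be the label of $a_i$. Every vector in $L_i$ has
support in $V_1\cup\cdots\cup V_j$, and every vector in $R_i$ has support in
$V_j\cup\cdots\cup V_t$. By (iii), these two unions intersect in $V_j$. So every
vector in $L_i\cap R_i$ has support in $V_j$, and
$\dim(L_i\cap R_i)\leq|V_j|\leq\pw(\cG)+1$. Now apply \eqref{width_eq}.
\end{proof}

\begin{lemma}\label{lower_lemma}
$\pw(\cG)+1\leq\pw(M[A_\cG])$.
\end{lemma}

\begin{proof}
Let $(a_1,\ldots,a_n)$ be any ordering of the columns of $A_\cG$, and let $w$ be
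its width. For $i\in[n]$, set
\[
V_i=\{v\in V:\ b_v\in L_i\cap R_i\}.
\]
The unit vectors are linearly independent, so
$|V_i|\leq\dim(L_i\cap R_i)\leq w$. We check that $(V_1,\ldots,V_n)$ is a
path-decomposition of $\cG$. This gives $\pw(\cG)+1\leq w$, and hence the lemma.

(i) Let $v\in V$, and let $a_i$ be the first copy of $b_v$. The second copy
comes after position $i$, so $v\in V_i$.

(ii) Consider an edge oriented from $u$ to $v$. The three vectors $b_u$, $b_v$
and $b_u-b_v$ are distinct, and any two of them span the plane
$P=\spn(b_u,b_v)$. Call them $x,y,z$ in the order of their first appearances,
and let $a_i$ be the first copy of $y$. Then $x,y\in L_i$. The second copy of
$y$ and both copies of $z$ come after position $i$, so $y,z\in R_i$. Thus
$P\subseteq L_i\cap R_i$, and $u,v\in V_i$.

(iii) Let $i<j<k$ and $v\in V_i\cap V_k$. Then $b_v\in L_i\subseteq L_j$ and
$b_v\in R_k\subseteq R_j$, so $v\in V_j$.
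\end{proof}

The two lemmas establish Proposition~\ref{pw_prop}, and with it
Theorem~\ref{main_thm} and Corollary~\ref{tw_cor}.

\end{document}
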